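# Quasi-isometries of lampshufflers and lampcloners: classification and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify lampshuffler, lampjuggler, lampdesigner and lampcloner groups up to quasi-isometry, over all finitely generated groups that are not virtually cyclic. The main point is that the infinite alternating or special linear group of lamps can be reconstructed from the large-scale geometry. Over a one-ended base, we deduce that every finitely generated group quasi-isometric to a lampshuffler or a lampcloner has the same simple group as a chief factor.

## 1. Introduction

Let $H$ be a finitely generated group, $n\ge1$ an integer, and $X=H\times\{1,\dots,n\}$. Given a finite group $F$ and a finite field $\mathfrak k$, set
$$\mathrm{Sh}(F,n,H)=(F\wr_X \mathrm{FSym}(X))\rtimes H,\qquad \mathrm{Cl}(\mathfrak k,n,H)=\mathrm{FGL}(X,\mathfrak k)\rtimes H .$$
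Here $\mathrm{FSym}(X)$ is the group of finitely supported permutations, $\mathrm{FGL}(X,\mathfrak k)$ is the group of invertible matrices that differ from the identity in finitely many entries, and $H$ acts by translation. In the terminology of [GT24], $\mathrm{Sh}(1,1,H)$ is a *lampshuffler*, $\mathrm{Sh}(1,n,H)$ a *lampjuggler*, $\mathrm{Sh}(F,1,H)$ a *lampdesigner* and $\mathrm{Cl}(\mathfrak k,1,H)$ a *lampcloner*. We write any of these groups as $L\rtimes H$.

Lamplighters were classified up to quasi-isometry over $\mathbb Z$ by Eskin, Fisher and Whyte [EFW13], and over one-ended finitely presented groups by Genevois and Tessera [GT21]. In [GT24], the latter authors extended their method to halo products, of which the groups above are the main new examples. Their base groups must satisfy the *thick bigon property*, which fails for infinitely-ended groups and for $\mathbb Z/2\wr\mathbb Z^2$. Under this assumption they classified lampjugglers, classified lampdesigners over amenable bases, and proved that quasi-isometric lampcloners have the same characteristic. See [CD26, D26] for recent accounts, including partial results without the thick bigon property.

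In this article we remove that property and complete the classification. We then turn to the harder problem raised in [GT24], that of describing arbitrary groups quasi-isometric to a halo product. *Throughout, base groups are not virtually cyclic.*

**The classification.**

**Theorem 1.1.** *The following hold.*

1. *A group of type $\mathrm{Sh}$ is never quasi-isometric to a group of type $\mathrm{Cl}$.*
2. *$\mathrm{Cl}(\mathfrak k,n,H)$ and $\mathrm{Cl}(\mathfrak k',n',H')$ are quasi-isometric if and only if $\mathfrak k\cong\mathfrak k'$ and there is a bijective quasi-isometry $X\to X'$.*
3. *$\mathrm{Sh}(F,n,H)$ and $\mathrm{Sh}(F',n',H')$ are quasi-isometric if and only if there is a bijective quasi-isometry $X\to X'$, and either $|F|=|F'|$ or $H$ is non-amenable.*

This answers the three questions of [GT24, Section 9] on lampcloners, on lampdesigners, and on lampdesigners versus lampjugglers. For instance, lampcloners over $\mathbb F_2$ and $\mathbb F_4$ are never quasi-isometric. On the other hand, every lampdesigner over a non-amenable group is quasi-isometric to the lampshuffler over that group.

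**Rigidity of quasi-isometries.** Let $\phi:L\rtimes H\to L'\rtimes H'$ be a quasi-isometry between two of our groups. The letter $C$ denotes constants that depend only on the two groups and on the parameters of $\phi$.

**Theorem 1.2.** *There is a quasi-isometry $\beta:H\to H'$ such that the $H'$-coordinate of $\phi(c,p)$ is always within distance $C$ of $\beta(p)$. If $H$ is one-ended, there is moreover a bijection $\alpha:L\to L'$ such that $\phi$ is within distance $C$ of $(c,p)\mapsto(\alpha(c),\beta(p))$.*

Say that an invertible matrix or a bijection *follows $\beta$* if it and its inverse only link points lying over $p\in H$ and $p'\in H'$ with $d(\beta(p),p')\le C$.

**Theorem 1.3.** *The two groups have the same type, and in type $\mathrm{Cl}$ the fields are isomorphic. Assume in addition that $H$ is one-ended.*

- *In type $\mathrm{Sh}$, there is a bijection $\gamma:X\to X'$ such that $\alpha(c)^{-1}\gamma c$ follows $\beta$ for every $c\in L$, labels in $F$ and $F'$ being ignored.*
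- *In type $\mathrm{Cl}$, the same holds for a linear isomorphism $\gamma:\mathfrak k^{(X)}\to\mathfrak k^{(X')}$, once $\phi$ has been composed with a field automorphism and possibly with inverse transposition.*

**Arbitrary groups.** Let $L_0$ denote the finitary alternating group of $X$ in type $\mathrm{Sh}$, and the finitary special linear group in type $\mathrm{Cl}$.

**Theorem 1.4.** *Let $H$ be one-ended, and let $G$ be a finitely generated group quasi-isometric to $\mathrm{Sh}(1,n,H)$ or $\mathrm{Cl}(\mathfrak k,n,H)$. There is a morphism $G\to\mathrm{Aut}(L_0)$ whose kernel is locally finite and whose image contains $L_0$.*

*If $H$ is amenable, the kernel is finite, and $G$ acts transitively, with locally finite stabilisers, on a connected locally finite graph quasi-isometric to $H$.*

So $G$ is never solvable, residually finite or simple. This contrasts with lamplighters, whose lamp groups are invisible to quasi-isometries apart from their order [Di00]. Theorem 1.1 shows that the kernel may be infinite when $H$ is non-amenable. Example 7.1 shows that $G$ need not be virtually isomorphic to a lampjuggler, even for $H=\mathbb Z^2$.

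The next statement was known only for elementary amenable $G$ [GT24, Section 4.5].

**Corollary 1.5.** *If $H$ is virtually nilpotent in Theorem 1.4, then $G$ is (locally finite)-by-(virtually nilpotent).*

**About the proofs.** Theorem 1.2 does not use the embedding theorem of [GT24]. Its proof rests on a counting principle: a large amount of information written around the arrow cannot be carried away by a short path. Theorem 1.3 is obtained by asking which particles of $L$ can be moved away from which particles of $L'$. Theorem 1.4 then becomes a question about subgroups of small index in finite symmetric and linear groups.

Several ideas are borrowed. The squares in Section 3.3 and the role of Lemma 2.1(iii) come from the ladders and altitudes of [GT24, Section 6]. The divisibility argument in Section 5 is that of [GT24, Section 8], and the absorption of lamps in that section adapts [GT21]. The pruning in Section 3.1 is a standard device, used for wreath products in [E03]. The last step of Section 4 is a variant of a theorem of Šemrl [Š05].

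**Organisation of the article.** Section 2 contains preliminaries. Theorems 1.2, 1.3, 1.1 and 1.4 are proved in Sections 3, 4, 5 and 6 respectively. Section 7 gives an example and the questions left open.

## 2. Preliminaries

We view $L$ as a group of matrices over a finite field. In type $\mathrm{Sh}$, we use permutation matrices on $F\times X$ over $\mathbb F_2$. For $S\subset H$, let $\Pi_S$ be the coordinate projection over $S$. A matrix $a$ is *supported* in $S$ if $a=\Pi_Sa\Pi_S$. Let $L(S)$ be the group of $c\in L$ such that $c-1$ is supported in $S$; the *support* of $c\in L$ is that of $c-1$. We write $S^{+r}$ for the $r$-neighbourhood of $S$.

A point $x=(c,p)$ of $\Gamma=L\rtimes H$ has a *colouring* $c$ and an *arrow* $\pi(x)=p$. We generate $\Gamma$ by generators of $H$ together with $L(B(1,1))$. An edge thus either moves the arrow or multiplies $c$ on the right by an element of $L(B(p,1))$. If $S$ is connected and contains $p$, the point $(c,p)$ can be joined to any point of $cL(S)\times\{p\}$ while keeping the arrow in $S$.

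The *frame* of an invertible matrix $c$ over $S$ is the pair $(c\Pi_S,\Pi_Sc^{-1})$.

**Lemma 2.1.**

*(i) Two elements $c,d\in L$ have the same frame over $S$ if and only if $c^{-1}d\in L(H\setminus S)$.*

*(ii) If $S\subset T$ are finite and $c\Pi_Sc^{-1}$ is supported in $T$, some element of $L(T)$ has the same frame over $S$ as $c$.*

*(iii) For every $r$ there is $R$ such that $L=L(H\setminus S)\,L(S^{+R})\,L(H\setminus S)$ for every ball $S$ of radius $r$.*

*Proof.* The first item is immediate. The second is obtained by extending a partial basis, or a partial labelled permutation.

For the third, the frame of $c$ over $S$ consists of boundedly many vectors and covectors. Any $k$ vectors and $k$ covectors lie in the image and the row space of an idempotent of rank at most $2k$. So their components outside $S$ can be moved into $S^{+R}$ by some $t\in L(H\setminus S)$; for permutations this is clear. Apply (ii) and then (i) to $tc$. ∎

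The next lemma bounds the information that a short path can carry.

**Lemma 2.2.** *Suppose that a path of length $\lambda$ multiplies the colouring by $t$. Let $S=B(o,\rho)$ and $T=H\setminus B(o,\rho+\ell)$. Then*
$$|L(S)\cap tL(T)t^{-1}|\le \exp\big(C(\lambda/\ell)^2\big).$$

*Proof.* Write $t$ as a product of at most $\lambda$ elements supported in unit balls. Each factor fails to commute with $\Pi_{B(o,r)}$ for at most two integers $r$. So, for some $r\in[\rho,\rho+\ell)$, at most $2\lambda/\ell$ factors fail to commute with $\Pi=\Pi_{B(o,r)}$. Hence $\Delta=\Pi-t\Pi t^{-1}$ has rank at most $C\lambda/\ell$.

If $1+a$ belongs to the intersection, then $\Pi a=a\Pi=a$, whereas $t\Pi t^{-1}$ annihilates $a$ on both sides. So $a=\Delta a\Delta$, and such matrices form a space of dimension $(\operatorname{rank}\Delta)^2$. ∎

**Lemma 2.3.** *For every $N$, there are transpositions $s_1,\dots,s_N\in L$ supported on pairwise disjoint edges of $B(1,C\sqrt N)$, consecutive ones being at distance at most $C$. If $u$ is a product of some of them, then $|u^{-1}tu|\le C|t|$ for every $t\in L$.*

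*Proof.* As $H$ is not virtually cyclic, it has at least quadratic growth [J71]. A maximal $3$-separated subset of $B(1,C\sqrt N)$ therefore has at least $N$ points, and it is connected by jumps of length at most $5$. The vertices of a finite connected graph can be listed so that consecutive ones are at distance at most $3$ [S60]. List our points accordingly and choose an edge at each.

For the last assertion, conjugation by $u$ sends $L(B(q,1))$ into $L(B(q,2))$. Apply this to each step of a path from $1$ to $t$. ∎

We shall also use that one-endedness is uniform: for every $r$ there is $R$ such that every finite set outside a ball $B(p,R)$ lies in a finite connected set outside $B(p,r)$.

## 3. Preservation of the base

Fix a quasi-isometry $\phi:\Gamma\to\Gamma'$ and a quasi-inverse $\bar\phi$. The main step towards Theorem 1.2 is the following.

**Proposition 3.1.** *For every $\epsilon>0$ there is $C_\epsilon$, depending only on $\epsilon$, the groups and the parameters of $\phi$, such that*
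$$d(\pi\phi(x),\pi\phi(xt))\le\epsilon|t|+C_\epsilon\qquad(x\in\Gamma,\ t\in L).$$

### 3.1. Clouds

We work with a parameter $m\to\infty$, and set $\ell=\lceil m^{2/3}\rceil$. Given a *mass* $a>0$, let $k=\lceil am/\ell\rceil$. Lemma 2.3 with $N=k\ell$ provides a subgroup $U_a\cong(\mathbb F_2^\ell)^k$ of $L$, and likewise $U'_a\le L'$. Its $k$ factors, formed of consecutive transpositions, are the *blocks*. A *line* is a coset of a block. We write $u^{(i)}$ for the component of $u$ in the first $i$ blocks.

For $m$ large, an element in the product of $j$ consecutive blocks has length at most $Cj\ell$. Constants in $O(\cdot)$ may depend on the masses, but $C$ never does. All estimates are uniform in the points considered.

A non-empty set $Z\subset(\mathbb F_2^\ell)^k$ is *fat* if it meets at most $m^{O(1)}2^{-\ell}|Z|$ lines. The whole cube is fat, and so is any subset of proportion $m^{-O(1)}$ in a fat set. The components of $Z$ for collinearity meet disjoint sets of lines, so a fat set has a fat component.

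A fat set satisfies $|Z|\ge2^{am-o(m)}$. Indeed, suppose that $Z$ meets at most $|Z|/D$ lines. Repeatedly delete the points of any line containing fewer than $D$ remaining points. A non-empty set survives, and it meets every line in $0$ or at least $D$ points. By induction on $k$, it has at least $D^k$ points.

A *cloud of mass $a$* is a map $\psi:Z\to\Gamma'$ such that $Z$ is fat, fibres have size $e^{O(\ell)}$, and collinear points are sent at distance $O(\ell)$. It is *pinned at $o\in H'$* if all its arrows lie within $O(\ell)$ of $o$.

**Lemma 3.2.** *There is $\eta>0$, depending only on $\Gamma'$, with the following property. Let $\psi,\psi':Z\to\Gamma'$ be clouds of mass $a$, at distance at most $\eta am$. If $\psi$ is pinned at $o$, then so is $\psi'$, after discarding a proportion $1/m$ of $Z$.*

*Proof.* Choose $\eta$ so that balls of radius $\eta r$ in $\Gamma'$ have at most $2^{r/2}$ points for large $r$. Let $c(z),c'(z)$ be the colourings of $\psi(z),\psi'(z)$. There is $\rho=O(\ell)$ such that, for collinear $z$ and $w$:

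- $c(z)^{-1}c(w)\in L'(S)$, where $S=B(o,\rho)$;
- $c'(z)^{-1}c'(w)$ is supported within distance $\rho$ of $\pi\psi'(z)$.

Suppose that $\pi\psi'(z)\notin B(o,2\rho+\ell)$ for a proportion at least $1/m$ of $Z$. Let $Y$ be a fat component of this subset, and let $T=H'\setminus B(o,\rho+\ell)$. Then $c(Y)$ lies in one coset of $L'(S)$, and $c'(Y)$ in one coset of $L'(T)$.

There is a subset of $Y$ of size $2^{am/2-o(m)}$ on which both $\pi\psi(z)$ and $\psi(z)^{-1}\psi'(z)$ are constant. On it, $t=c(z)^{-1}c'(z)$ is constant too. For $z,w$ in this subset,$$c(z)^{-1}c(w)=t\,c'(z)^{-1}c'(w)\,t^{-1}\in L'(S)\cap tL'(T)t^{-1}.$$
By Lemma 2.2, this group has order $\exp O(m^{2/3})$. As the fibres of $\psi$ are small, our subset has size $e^{o(m)}$, a contradiction. ∎

### 3.2. Proof of the sublinear estimate

We first need a pinned cloud whose arrow is also fixed in $\Gamma$. We find it on the way between two colourings that differ near $\pi(x)$.

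**Lemma 3.3.** *For all $x\in\Gamma$ and $a>0$, there are elements $t_z\in L$ such that $z\mapsto\phi(xt_z)$ is a pinned cloud of mass $a$, with $|t_z|\le Cam$, and with $|t_z^{-1}t_w|=O(\ell)$ for collinear $z,w$.*

*Proof.* Let $p=\pi(x)$. Choose a non-trivial $s\in L(B(1,1))$, and $h\in H$ of length $\lceil Dam\rceil$, where $D$ is a large constant independent of $a$. Let $y_0,\dots,y_J$ be a geodesic from $\phi(xh)$ to $\phi(xsh)$, and write $y_{j+1}=y_jg_j$.

Take independent uniform elements $u_0,\dots,u_J\in U'_a$. For $j=0,\dots,J-1$ in turn, list the points
$$y_j\,u_j\,g_j\,u_{j+1}^{(i)}\quad(i=0,\dots,k),\qquad\text{then}\qquad y_j\,u_j^{(i)}\,g_j\,u_{j+1}\quad(i=k,\dots,0).$$
By Lemma 2.3, consecutive terms are at distance $O(\ell)$. All terms are within $Cam$ of $\phi(x)$.

Apply $\bar\phi$ to this chain. If $D$ is large enough, its ends can be joined to $xh$ and $xsh$ with the arrow outside $B(p,2)$. But along every path from $xh$ to $xsh$, the arrow enters $B(p,2)$. So some term has a $\bar\phi$-image whose arrow is within $O(\ell)$ of $p$.

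There are $O(m^2)$ terms, so one fixed term has this property with probability at least $m^{-3}$. Let $z$ be the variable that appears in full in that term, and fix the other variables suitably. The property then holds on a fat set of values of $z$. As a function of $z$, the term is injective, has constant arrow, and sends collinear points at distance $O(\ell)$. Define $xt_z$ by moving the arrow of its $\bar\phi$-image to $p$. ∎

**Lemma 3.4.** *For all $x\in\Gamma$ and $b>0$, the cloud $u\mapsto\phi(xu)$ is pinned on at least a third of $U_b$.*

*Proof.* Choose $a$ small compared with $b$. Let $(t_z)$ be given by Lemma 3.3, with cloud pinned at $o$.

Fix $u\in U_b$. By Lemma 2.3, each map $z\mapsto\phi(xt_zu^{(i)})$ is a cloud of mass $a$. We can pass from the first of these clouds to the last in $O(1)$ steps of size at most $\eta am$. By Lemma 3.2, the arrow of $\phi(xt_zu)$ is within $O(\ell)$ of $o$ for a proportion $1-o(1)$ of the $z$.

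Hence, for some $z$, the cloud $u\mapsto\phi(xt_zu)$ is pinned on half of $U_b$. Its distance from $u\mapsto\phi(xu)$ is at most $Cam\le\eta bm$. Apply Lemma 3.2 once more. ∎

*Proof of Proposition 3.1.* Let $m=|t|$ be large. Choose $b$, independent of $m$, so that the clouds $u\mapsto\phi(xu)$ and $u\mapsto\phi(xtu)$ on $U_b$ are at distance at most $\eta bm$. Lemmas 3.4 and 3.2 give $u\in U_b$ with
$$d(\pi\phi(xu),\pi\phi(xtu))=O(\ell).$$

Let $y\in\{x,xt\}$. The cloud $v\mapsto\phi(yv)$ is pinned on a third of $U_\epsilon$. Move it in $O(1)$ steps through the clouds $v\mapsto\phi(yu^{(i)}v)$. Lemma 3.2 gives $v\in U_\epsilon$ with $d(\pi\phi(yv),\pi\phi(yuv))=O(\ell)$. Since $|v|\le C\epsilon m$, we get $d(\pi\phi(y),\pi\phi(yu))\le C\epsilon m+O(\ell)$.

Altogether $d(\pi\phi(x),\pi\phi(xt))\le C\epsilon m+o(m)$. As $C$ does not depend on $\epsilon$, the proposition follows. ∎

### 3.3. Proof of Theorem 1.2

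Write $\phi(c,p)=(c_p,\beta_c(p))$.

**Claim 3.5.** *The maps $\beta_c$ are quasi-isometries with uniform parameters.*

They are uniformly coarsely Lipschitz. Given $p,q$, move the arrow of $\phi(c,q)$ to $\beta_c(p)$ and apply Proposition 3.1 to $\bar\phi$. This gives
$$d(p,q)\le Cd(\beta_c(p),\beta_c(q))+C\epsilon\, d(p,q)+C_\epsilon+C,$$
which is the lower bound once $\epsilon$ is small.

Given $q'\in H'$, choose $p$ minimising $\delta=d(\beta_c(p),q')$. Move the arrow of $\phi(c,p)$ to $q'$, and let $q$ be the arrow of the $\bar\phi$-image. Proposition 3.1 gives $\delta\le d(\beta_c(q),q')\le C\epsilon\delta+C_\epsilon+C$. So $\delta$ is bounded, proving the claim.

*Suppose that $H$ has infinitely many ends.* By Proposition 3.1, $d(\beta_c(p),\beta_1(p))=o(|p|)$. So all the $\beta_c$ induce the same map on ends. For some $r$, every ball $B(p,r)$ separates three ends pairwise. Then $B(\beta_c(p),C)$ and $B(\beta_1(p),C)$ separate the same three ends pairwise, which forces them to intersect. Take $\beta=\beta_1$.

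*Suppose now that $H$ is one-ended.* Fix $c$ and set $S_p=B(\beta_c(p),C)$, with $C$ large. If $q'\notin S_p\cup S_q$, we can join $p$ to $q$ by a path whose image under $\beta_c$ stays far from $q'$. Therefore
$$c_p^{-1}c_q\in L'(S_p\cup S_q).$$

Fix $p$. The frame of $c_p^{-1}c_q$ over $S_p$ is the same for all $q$ with $S_q\cap S_p=\emptyset$. It is supported in $S_p\cup S_q$ for each such $q$, hence in $S_p$. Let $a\in L'(S_p)$ have this frame, and put $\alpha(c)=c_pa$. Then $\alpha(c)^{-1}c_q\in L'(S_q)$ for all these $q$, and the other $q$ are close to $p$.

Thus $\phi(c,q)$ is uniformly close to $(\alpha(c),\beta_c(q))$. The same construction for $\bar\phi$ gives an inverse to $\alpha$, because no coset of $H$ lies in a neighbourhood of another.

It remains to compare the maps $\beta_c$. Fix $p$ and a non-trivial $s\in L(B(p,1))$. The element $A(c)=\alpha(c)^{-1}\alpha(cs)$ is non-trivial and supported near $\beta_c(p)$. For $t\in L(B(q,1))$, put $E(c)=\alpha(c)^{-1}\alpha(ct)$. If $D=d(p,q)$ is large, then $st=ts$, so
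$$A(c)E(cs)=E(c)A(ct).$$
By Proposition 3.1, both $A$-terms are supported within $o(D)$ of $\beta_c(p)$, and both $E$-terms within $o(D)$ of $\beta_c(q)$. These regions are disjoint, so $A(ct)=A(c)$.

By one-endedness, there is $r$ such that $A(ct)=A(c)$ for all $c$ and all $t\in L(H\setminus B(p,r))$. For such $t$ we get $d(\beta_{ct}(p),\beta_c(p))\le C$. The same bound is clear when $t$ is supported in a bounded neighbourhood of $p$. Lemma 2.1(iii) now gives $d(\beta_c(p),\beta_1(p))\le C$ for every $c$. ∎

## 4. Reconstructing the lamp group

This section is devoted to Theorem 1.3.

### 4.1. States and packets

Let $\mathcal H$ be the union of the Cayley graphs of $H$ and $H'$, with an edge from each $p$ to $\beta(p)$. In this section balls and neighbourhoods are taken in $\mathcal H$, and $L(\Sigma)$ means $L(\Sigma\cap H)$. Fix $o\in H$.

- If $H$ is one-ended, a *state* is a pair $(c,\alpha(c))$, and every connected subset of $\mathcal H$ is *admissible*.
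- Otherwise, a state is a pair $(c,c')$ with $\phi(c,o)$ within a fixed large distance of $(c',\beta(o))$. The admissible sets are the connected sets containing $o$.

Every element of $L$ or $L'$ occurs in a state. By Theorem 1.2, for all states $(c,c'),(d,d')$ and every admissible $\Sigma$,
$$c^{-1}d\in L(\Sigma)\ \Longrightarrow\ c'^{-1}d'\in L'(\Sigma^{+C}),$$
and symmetrically. In either case we speak of a *move in $\Sigma$*. We fix this $C$, large enough that $H$ and $H'$ are both $C$-dense in $\mathcal H$. Two sets are *far* if their distance exceeds $2C$.

A *packet* of $L$ is an idempotent matrix of finite support in type $\mathrm{Cl}$. In type $\mathrm{Sh}$, it is the coordinate projection given by a finite subset of $X$. Write $e\le f$ if $ef=fe=e$, and $e\perp f$ if $ef=fe=0$. Minimal non-zero packets are *atoms*. Note that $e\le f$ as soon as every packet orthogonal to $f$ is orthogonal to $e$.

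In a state $(c,c')$, the *position* of a packet $e$ of $L$ is the support of $c^{-1}ec$. For packets of $L'$ we use $c'$. A move in $\Sigma$ does not affect a packet positioned outside $\Sigma^{+C}$, and it keeps inside $\Sigma^{+C}$ a packet positioned there. Orthogonal packets of the same group can be positioned in any prescribed disjoint sets with enough points.

**Definition 4.1.** A packet $e$ of $L$ and a packet $f$ of $L'$ are *separable* if, in some state, an infinite admissible set contains the position of one and is far from the position of the other.

The roles of the two packets can be exchanged. Indeed, suppose that $\Sigma$ contains $e$ and is far from $f$. Moves in $\Sigma^{+C}$ send $e$ into arbitrarily remote balls of a fixed radius, without affecting $f$. Take a ball around $o$ containing $f$, together with a suitable half of a bi-infinite geodesic of $H$ through $o$. This is an infinite admissible set far from $e$.

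### 4.2. Separability is an orthogonality

We fix *test rays* from $o$. If $H$ is one-ended, we take one half of a bi-infinite geodesic. Otherwise we take three geodesic rays going to distinct ends. In both cases there are points arbitrarily far from all the test rays.

Let $f$ be a packet of $L'$ and $\rho$ a test ray. For large $k$, choose a conjugate $f_k$ of $f$ supported in a ball $B(\rho(k),r)$, where $r$ is fixed. Choose $\tau_k\in L'$ exchanging $f$ and $f_k$ and acting trivially on $\ker(f+f_k)$. Let $x_k$ be a state with second coordinate $\tau_k$. In this state $f$ is positioned in $B(\rho(k),r)$. We call $\rho$ *good* for a packet $e$ of $L$ if the position of $e$ in $x_k$ stays bounded as $k\to\infty$.

**Lemma 4.2.** *If $e$ and $f$ are separable, then more than half of the test rays are good for $e$.*

*Proof.* Choose a state $(c,c')$ where $f$ has a fixed position and $e$ lies in a very remote ball of fixed radius. If there are three test rays, this ball is close to at most one of them. If $H$ is one-ended, we can go around it. So, for more than half of the test rays, some admissible $\Sigma$ far from $e$ contains the position of $f$ and the balls $B(\rho(k),r)$ for all large $k$.

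For large $k$ we have $c'^{-1}\tau_kc'\in L'(\Sigma)$. So passing from $c'$ to $\tau_kc'$ leaves $e$ in place. Passing from $\tau_kc'$ to $\tau_k$ is a move in a ball independent of $k$. ∎

**Lemma 4.3.** *For every packet $f$ of $L'$, there is a unique packet $\theta'(f)$ of $L$ such that $e$ is separable from $f$ if and only if $e\perp\theta'(f)$.*

*Proof.* Let $\mathcal W$ be the set of packets separable from $f$. It is stable under taking subpackets.

The set $\mathcal W$ is directed. Indeed, two of its members have a common good ray. In the states $x_k=(c,\tau_k)$ both are positioned in a fixed ball $B$. So both lie below $c\Pi_Bc^{-1}$, which belongs to $\mathcal W$ for large $k$.

Next, $\Pi_{\{q\}}\in\mathcal W$ for all $q$ outside a finite set $S$. If $H$ is one-ended, any state shows this. Otherwise, fix two states in which $f$ is remote along two different test rays. For almost all $q$, the packet $\Pi_{\{q\}}$ is positioned at $q$ in both states. In at least one of them, the union of the third ray and a geodesic from $o$ to $q$ is far from $f$.

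In type $\mathrm{Sh}$, it follows that $\mathcal W$ consists of the finite subsets of a cofinite set, and we are done.

In type $\mathrm{Cl}$, let $W$ be the union of the images of the members of $\mathcal W$, and $W^*$ the union of their row spaces. These are subspaces, they are paired non-degenerately, and they contain all coordinates outside $S$. So they are the right and left kernels of an idempotent $\theta'(f)$ supported in $S$. If $e\perp\theta'(f)$, directedness provides a member of $\mathcal W$ above $e$. The converse and uniqueness are clear. ∎

Define $\theta$ symmetrically on the packets of $L$. Both maps preserve the order, and
$$\theta(e)\perp f\iff e\perp\theta'(f).$$

**Lemma 4.4.** *If $f\ne0$, then $\theta'(f)\ne0$.*

*Proof.* Choose a state $x=(c,c')$ in which $f$ is positioned very far from the test rays. Let $B$ be a ball around $o$ containing the supports of $f$ and $c'$. Put $S=B^{+C}$ and $e=c\Pi_Sc^{-1}$. It is enough to show that $e$ is not separable from $f$.

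Otherwise, let $\rho$ be a good ray for $e$ and let $T=\rho^{+r}$. Write $x_k=(cw,\tau_k)$. Since $c'^{-1}\tau_k\in L'(B\cup T)$, we have $w\in L(S\cup T^{+C})$. So the support of $w^{-1}\Pi_Sw$ lies in $S\cup T^{+C}$. As $\rho$ is good, it also lies in a ball $B'\supset S$ independent of $k$.

By Lemma 2.1, some $t\in L(B'\cap(S\cup T^{+C}))$ has the same frame over $S$ as $w^{-1}$. Then $wt\in L(T^{+C})$.

Consider a state with first coordinate $cwt$. It is obtained from $x$ by a move in $T^{+C}$, so $f$ has the same position as in $x$. It is also obtained from $x_k$ by a move in $B'$, so $f$ is positioned near $\rho(k)$ when $k$ is large. This is absurd. ∎

**Lemma 4.5.** *The maps $\theta,\theta'$ restrict to inverse bijections between atoms, and they preserve orthogonality.*

*Proof.* Let $f_1\perp f_2$. Choose a state $(c,c')$ where $f_1$ has a fixed position and $f_2$ lies in a very remote ball $B$ of fixed radius. Let $\Sigma$ be the component of $o$ in the complement of $B^{+2C}$. For $q\in\Sigma\cap H$, the packet $c\Pi_{\{q\}}c^{-1}$ is separable from $f_2$. So $\theta'(f_2)$ is positioned outside $\Sigma$.

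A ball around $o$ containing $f_1$, together with a suitable ray, is far from the complement of $\Sigma$. So $f_1$ and $\theta'(f_2)$ are separable. This means both
$$\theta'(f_1)\perp\theta'(f_2)\qquad\text{and}\qquad f_1\perp\theta\theta'(f_2).$$
Hence $\theta\theta'(f)\le f$ for all $f$, and likewise $\theta'\theta(e)\le e$.

By Lemma 4.4, equality holds on atoms. Finally, if $f$ is an atom and $e\le\theta'(f)$ is an atom, then $\theta(e)=f$, whence $\theta'(f)=e$. ∎

### 4.3. Proof of Theorem 1.3

Distinct atoms are always orthogonal in type $\mathrm{Sh}$, but not in type $\mathrm{Cl}$. So the types agree. In type $\mathrm{Sh}$, the map $\theta$ is a bijection $\gamma:X\to X'$.

In type $\mathrm{Cl}$, let $V,V^*$ be the spaces of finitely supported columns and rows. Atoms are the edges of the connected bipartite graph on $\mathbb PV\sqcup\mathbb PV^*$ that joins $[v]$ to $[\xi]$ when $\xi(v)\ne0$. For two distinct atoms $([v_i],[\xi_i])$, the double orthogonal consists of the atoms $([v],[\xi])$ with $v\in\langle v_1,v_2\rangle$ and $\xi\in\langle\xi_1,\xi_2\rangle$. It is minimal among such sets exactly when the two edges share a vertex.

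So $\theta$ preserves the stars of vertices, and it comes from an isomorphism of graphs. After an inverse transposition if necessary, this isomorphism sends $\mathbb PV$ to $\mathbb PV'$. It preserves collinearity, which is expressed by the vanishing of covectors. By the fundamental theorem of projective geometry, it is induced by a semilinear bijection. Thus $\mathfrak k\cong\mathfrak k'$. After a field automorphism, $\theta(e)=\gamma e\gamma^{-1}$ on atoms, with $\gamma$ linear.

Finally, assume that $H$ is one-ended. Let $E$ be a coordinate atom over $p$, and let $c\in L$. In the state $(c,\alpha(c))$, the atom $e=cEc^{-1}$ is positioned at $p$. So it is separable from $\alpha(c)\Pi_{\{q\}}\alpha(c)^{-1}$ for all $q$ outside a uniform neighbourhood of $p$.

Therefore $\theta(e)$ is positioned near $p$. In other words, $bEb^{-1}$ is supported near $p$, where $b=\alpha(c)^{-1}\gamma c$. As $E$ is arbitrary, $b$ follows $\beta$. ∎

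This property determines $\gamma$, up to a scalar in type $\mathrm{Cl}$. Indeed, the positions of two distinct atoms are at arbitrarily large Hausdorff distance in suitable states.

## 5. The classification

We now prove Theorem 1.1. We use Whyte's theorem [W99]: a quasi-isometry between non-amenable graphs of bounded degree is at finite distance from a bijection.

*Necessity.* Theorem 1.3 gives the first item and the isomorphism of fields. If $H$ is non-amenable, Theorem 1.2 and Whyte's theorem give a bijective quasi-isometry $X\to X'$.

Suppose that $H$ is amenable, hence one-ended. Then $\alpha(1)^{-1}\gamma$ follows $\beta$. In type $\mathrm{Sh}$, this is the desired bijection. In type $\mathrm{Cl}$, Hall's marriage theorem applies to the non-zero entries of this matrix and of its inverse. It gives injections in both directions, and the Schröder–Bernstein construction gives a bijection following $\beta$.

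It remains to compare $|F|$ and $|F'|$. Let $S$ run through connected Følner sets, and put $S'=\beta(S)^{+C}$. The set $\alpha^{-1}(\alpha(1)L'(S'))$ is a union of cosets of $L(S)$. Setting $N=n|S|$ and $N'=n'|S'|$, we find that $|F|^NN!$ divides $|F'|^{N'}N'!$.

The bijection just obtained shows that $N'\le(1+o(1))N$. For each prime $p$, Legendre's formula now gives
$$v_p(|F|)+\tfrac1{p-1}\le v_p(|F'|)+\tfrac1{p-1}.$$
By symmetry, $|F|=|F'|$.

*Sufficiency.* Conjugating by a bijective quasi-isometry $X\to X'$ gives a quasi-isometry between the groups built from the same $F$ or the same $\mathfrak k$.

In type $\mathrm{Sh}$, write a colouring as $\sigma f$, with $\sigma\in\mathrm{FSym}(X)$ and $f\in F^{(X)}$. Two colourings differ by an element of $L(S)$ exactly when their functions $\sigma,f$ agree outside $S$. So the Cayley graph depends on $F$ only through $k=|F|$.

Suppose finally that $H$ is non-amenable. By Whyte's theorem we may take $n=k$. Order $X$ lexicographically. Over each $q\in H$, record the set $\sigma(\{q\}\times\{1,\dots,k\})$ and the order in which $\sigma$ lists it. As $k$ divides $k!$, this order can be encoded by one digit in base $k$ and one further symbol.

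The labels $f$ supply $k$ more digits over $q$. A bijection $H\times\{1,\dots,k+1\}\to H$ of bounded displacement repacks all these digits, leaving one over each point. This bijection of colourings and its inverse turn local changes into local changes. So $\mathrm{Sh}(F,k,H)$ is quasi-isometric to $\mathrm{Sh}(1,k,H)$. ∎

## 6. Groups quasi-isometric to a lampshuffler or a lampcloner

We begin with a statement about finite groups. For a packet $e$, let $L_0(e)$ be the alternating or special linear group of $e$. The *rank* of $e$ is its number of points or its dimension.

**Lemma 6.1.** *Fix $A$, $k$ and $\mathfrak k$. For $N$ large, every subgroup $Q$ of index at most $A^N$ in $\mathrm{Sym}(N)$ or $\mathrm{GL}_N(\mathfrak k)$ contains $L_0(e)$ for some packet $e$ of rank at least $k$.*

*Proof.* In $\mathrm{Sym}(N)$, the $3$-cycles of $Q$ generate a product of alternating groups. Suppose that all their degrees are less than $k$. A transversal $Y$ to their orbits has at least $N/k$ points, and $Q\cap\mathrm{Sym}(Y)$ has no $3$-cycle. By Bochert's argument [DM96, proof of Theorem 3.3B], such a subgroup has index at least $\lceil|Y|/2\rceil!$. This exceeds $A^N$.

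In $\mathrm{GL}_N(\mathfrak k)$, take disjoint coordinate blocks $V_1,V_2,V_3$ of dimension $\nu=\lfloor N/3\rfloor$. For $i\ne j$, let
$$A_{ij}=\{a\in\mathrm{Hom}(V_j,V_i)\mid1+a\in Q\}.$$
These additive groups have index at most $A^N$. Taking commutators gives $A_{ih}A_{hj}\subset A_{ij}$ for distinct $i,h,j$.

Let $\chi$ be a non-trivial additive character of $\mathfrak k$, and let $Z$ be the annihilator of $A_{ij}$ for $\chi(\operatorname{tr}(za))$. For $z\in Z$, the bilinear form $\operatorname{tr}(zab)$ has rank $\nu\operatorname{rank}z$, and $\chi$ kills its values on $A_{ih}\times A_{hj}$. So $|\mathfrak k|^{\nu\operatorname{rank}z}\le A^{2N}$, and the ranks in $Z$ are bounded by a constant $R$.

View the elements of $Z$ as bilinear forms. Pick a non-zero $z_1$ and restrict to its left and right kernels. Pick a $z_2$ that is non-zero there, and continue. After $s$ steps we obtain bases in which $z_l$ has a non-zero $(l,l)$ entry and vanishes outside the upper left $l\times l$ block. Including or omitting $z_s,\dots,z_1$ in turn, we can keep the lower right minors of the sum non-zero. Hence $s\le R$.

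So $Z$ vanishes on a pair of subspaces of codimension at most $R^2$. By duality, there are idempotents $e_i$ of bounded corank in $V_i$ such that $Q$ contains every $1+e_iae_j$ with $i\ne j$. These matrices generate $L_0(e_1+e_2+e_3)$. ∎

Now let $G$ be as in Theorem 1.4. It quasi-acts properly and coboundedly on $\Gamma$. Theorems 1.2 and 1.3 provide maps $\alpha_g,\beta_g,\gamma_g$ with uniform constants. By uniqueness, $\alpha$ is an action on the set $L$, and $\gamma$ gives a morphism $G\to\mathrm{Aut}(L_0)$.

In type $\mathrm{Cl}$, we pass to a finite-index subgroup and then to a central extension by $\mathfrak k^\times$, so that $\gamma$ becomes a linear representation. In both types,
$$b(g,c)=\alpha_g(c)^{-1}\gamma_g\,c$$
follows $\beta_g$. Moreover, for $\Sigma\subset H$ connected,
$$\alpha_g(cL(\Sigma))\subset\alpha_g(c)\,L(\beta_g(\Sigma)^{+C}).\tag{1}$$

We shall repeatedly use the following count. If the frame of $b(g,c)$ over a point is known, there are at most $C$ possibilities for its frame over a neighbour. A frame is *trivial* if it is that of the identity.

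**Proposition 6.2.** *The group $\gamma(G)$ contains $L_0$.*

*Proof.* Let $S=B(1,r)$ with $r$ large. Put $S_1=S^{+R}$ and $S_2=S^{+(R+1)}$, where $R$ is a large constant.

For each $c\in L(S)$, choose $g_c\in G$ sending $(c,1)$ within $C$ of the identity. Sort the elements $c$ according to $\alpha_{g_c}(c)$ and to the frame of $b(g_c,c)$ over $S_2$. There are at most $A^{|S|}$ classes, with $A$ independent of $r$.

Let $c,d$ lie in the same class, and put $g=g_d^{-1}g_c$. Then $\alpha_g(c)=d$, and $b(g,c)$ has trivial frame over $S_2$. So $\gamma_g$ has the same frame over $S_2$ as $dc^{-1}$. By (1), $\alpha_g(1)\in L(S^{+2C})$. Let $Q$ be generated by these elements $g$, which form a symmetric set. Its action over $S$ gives a subgroup of index at most $A^{|S|}$ in $L(S)$.

We claim that $\alpha_g(1)\in L(S_1)$ for every $g\in Q$. Suppose that this holds for $g$. Then $b(g,1)$ commutes with $\Pi_{S_1}$ and has trivial frame over $S_2\setminus S_1$. So $\beta_g$ sends $S_1$ into $S_1^{+C}$, and it moves the points of $S_2\setminus S_1$ by at most $C$. For $R$ large, it follows that $\beta_g(S^{+2C})^{+C}\subset S_1$. By (1), the claim passes from $g$ to its product with a generator.

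By properness, $Q$ is therefore finite. Moreover, for $g\in Q$, the matrices $\gamma_g$ and $b(g,1)$ have the same frame outside $S_1$.

List the points outside $S_2$ by increasing distance from $1$. Let $Q_j\le Q$ consist of the $g$ for which $\gamma_g$ has trivial frame over the first $j$ of them. Then $[Q_j:Q_{j+1}]\le C$, and $\gamma(Q_j)\le L(S)$ for large $j$.

By Lemma 6.1, the image of $Q$ in $L(S)$ contains some $L_0(e)$ of large rank. This group has no proper subgroup of index at most $C$, so it lies in the image of every $Q_j$. Thus $\gamma(G)$ contains groups $L_0(e)$ of arbitrarily large rank.

Given $r'$, choose such an $e$ and some $c\in L$ with $c\Pi_{B(1,r')}c^{-1}\le e$. Choose $g$ sending $(c,1)$ near the identity. Since $b(g,c)$ follows $\beta_g$, we get $\gamma_ge\gamma_g^{-1}\ge\Pi_{B(1,r'')}$, where $r''\to\infty$ with $r'$. The proposition follows. ∎

The quasi-action on $H$ has no true point stabilisers. The next lemma provides a substitute.

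**Lemma 6.3.** *There is $R$ with the following property. For $p\in H$, let $P_p$ be generated by the $g\in G$ such that $\gamma_g$ has trivial frame over $p$ and $\alpha_g(1)\in L(H\setminus B(p,R))$. Then $P_p$ is locally finite, and every $g\in P_p$ satisfies*
$$\alpha_g(1)\in L(H\setminus\{p\})\qquad\text{and}\qquad d(\beta_g(p),p)\le C.$$

*Proof.* For $g\in P_p$, the first condition implies the second, because $b(g,1)$ then has trivial frame over $p$.

Fix finitely many generators $s$. By one-endedness, the $\alpha_s(1)$ are supported in a finite connected set $\Sigma$ far from $p$. If $g$ satisfies both conditions, then $\beta_g(\Sigma)^{+C}$ avoids $p$ and lies in a fixed ball. By (1) and induction, every positive word in our generators satisfies both conditions, with $\alpha_g(1)$ supported in that ball. By properness, these words form a finite semigroup, hence a finite group. ∎

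*Proof of Theorem 1.4.* Let $N=\gamma^{-1}(L_0)$. Every finite subset of $N$ lies in $P_p$ when $p$ is remote enough. So $N$ is locally finite. With Proposition 6.2, this proves the first assertion. Assume from now on that $H$ is amenable.

*The kernel is finite.* Let $K$ be the stabiliser of $1\in L$. It quasi-acts coboundedly on $H$. Indeed, $G$ moves each $(1,p)$ near the identity, and only finitely many cosets of $H$ pass there.

Fix lifts to $G$ of the elements of $L_0$ supported in a large ball, and conjugate them by $K$. We obtain $r$ such that every element of $L_0$ supported in a ball $B(q,2)$ has a lift $g$ with $\alpha_g(1)\in L(B(q,r))$.

Suppose that some $z\in\ker\gamma$ has $\alpha_z(1)\ne1$. Increasing $r$, we find for every $q$ a $K$-conjugate $z_q$ of $z$ with $1\ne\alpha_{z_q}(1)\in L(B(q,r))$.

Let $S$ be a connected Følner set. Filling its holes, we may assume that its complement is connected. Let $G_S$ be generated by the $g$ with $\gamma_g\in L(S)$ and $\alpha_g(1)\in L(S^{+r})$. Then $\gamma(G_S)\supset L_0\cap L(S)$.

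Choose a sufficiently separated set of at least $\delta|S|$ points $q\in S$, where $\delta>0$ is fixed. By Lemma 6.3, none of the corresponding $z_q$ lies in the subgroup generated by the others. Hence
$$|G_S|\ge2^{\delta|S|}\,|L_0\cap L(S)|.$$

On the other hand, $G_S\le P_p$ for every $p$ outside $S'=S^{+(r+R)}$. So $b(g,1)\in L(S')$ for $g\in G_S$. Exploring the connected set $H\setminus S$ from outside $S'$, we see that its frame over $H\setminus S$ takes at most $C^{|S'\setminus S|}$ values. This frame determines the coset $b(g,1)L(S)$, which contains $\alpha_g(1)^{-1}$. Finally, $\beta_g$ almost fixes the points outside $S'$, so $\alpha_g(1)$ determines $g$ up to boundedly many choices. Thus
$$|G_S|\le C^{1+|S'\setminus S|}\,|L(S)|.$$

Along a Følner sequence, the two estimates are incompatible. So $\ker\gamma\le K$. Its elements then have $b(g,1)=1$, and properness shows that $\ker\gamma$ is finite.

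*The graph.* Put $\Lambda=NP_1$, which is locally finite. Elements of $L_0$ supported far from $1$ have lifts in $P_1$. Lemma 2.1(iii) remains true in $L_0$, after adjusting signs or determinants. As $\ker\gamma$ is finite, it shows that $N\subset P_1EP_1$ for a finite set $E$. So $\Lambda$ has a bounded quasi-orbit in $H$.

Conversely, fix $s$ and let $g\in G$ satisfy $|\beta_g(1)|\le s$. Choose $h\in N$ with $\gamma_h^{-1}\alpha_g(1)\in L(B(1,1))$, and put $g'=h^{-1}g$. Then $\beta_{g'}(1)$ is bounded, and
$$\gamma_{g'}\in L(B(1,1))\,b(g,1),\qquad\alpha_{g'}(1)=\gamma_{g'}\,b(g',1)^{-1}.$$
So $\gamma_{g'}$ and $\alpha_{g'}(1)$ have finitely many possible frames over any fixed ball. If this ball is large, (1) shows that two such elements $g'$ with the same frames lie in the same left coset of $P_1$.

Hence $\{g:|\beta_g(1)|\le s\}$ meets finitely many left cosets of $\Lambda$. This property and the boundedness of the quasi-orbit persist for the image of $\Lambda$ in the original group $G$. They imply that the quotient $G/\Lambda$ of a Cayley graph of $G$ is locally finite, and that $g\Lambda\mapsto\beta_g(1)$ defines a quasi-isometry to $H$. ∎

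*Proof of Corollary 1.5.* The graph given by Theorem 1.4 has polynomial growth. By Trofimov's theorem [T85], a transitive group of automorphisms of such a graph has a normal subgroup with finite orbits and virtually nilpotent quotient. Its preimage in $G$ is locally finite, because the stabilisers are. ∎

## 7. Concluding remarks

One might expect the quotient of $G$ by its alternating factor to be quasi-isometric to $H$. This fails.

**Example 7.1.** Let $X=\mathbb Z^2\times\{1,2\}$. A function $\mathbb Z^2\to\mathbb F_2$ acts on $X$ by swapping the pairs over its support. Identify the finitely supported functions with $A=\mathbb F_2[x^{\pm1},y^{\pm1}]$, and let $u$ be the power series $(1+x+y)^{-1}$. Set
$$G=(\mathrm{FSym}(X)\cdot Au)\rtimes\mathbb Z^2.$$

As in Section 5, encode a permutation by the unordered contents of the pairs and by their orders. The orders form an element of $Au$. Multiplying this element by $1+x+y$ defines a bijection onto $\mathrm{FSym}(X)$, under which generators of either group become bounded products of generators of the other. So $G$ is quasi-isometric to the lampshuffler over $\mathbb Z^2$. However, $G/\mathrm{FSym}(X)=A/(1+x+y)\rtimes\mathbb Z^2$ is Baumslag's metabelian group, which has exponential growth.

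Two cases are not covered by our results. Lemma 2.3 fails for virtually cyclic bases, and Section 6 uses one-endedness.

**Question 7.2.** Does the quasi-isometry type of $\mathrm{Cl}(\mathfrak k,1,\mathbb Z)$ determine $\mathfrak k$?

**Question 7.3.** Does the first assertion of Theorem 1.4 hold over infinitely-ended groups?
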